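\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fm}{\mathfrak m}
\newcommand{\Lg}{\cL_p^g(\mathbf f,\mathbf g,\mathbf h)}
\DeclareMathOperator{\coh}{H}\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
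\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\res}{res}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-vanishing of triple-product $p$-adic $L$-values]{Non-vanishing of triple-product $p$-adic $L$-values and density of non-crystalline classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For modular forms $(f,g,h)$ of weights $(2,1,1)$ whose triple product has rank $0$, Gatti, Guitart, Masdeu and Rotger expressed $\Lg(2,1,1)$ through a local point $R_{\beta\alpha}$ cut out of a non-crystalline global class. We determine the pairs $(g,h)$ that force this point to vanish. For all other pairs, including every exotic one, we prove that it is non-zero for an open dense set of rank $0$ newforms $f$ in a congruence class. The proof rests on a theorem that holds for all Artin representations: as $f$ varies, Poitou--Tate duality is locally the only constraint on the position of the relaxed Selmer group in the cohomology at $p$.
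\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Let $g\in S_1(N_g,\chi)$ and $h\in S_1(N_h,\bar\chi)$ be newforms, and let $\rho=\rho_g\otimes\rho_h$ be the associated Artin representation, acting on $W=V_g\otimes V_h$. Let $f\in S_2(N_f)$ be a newform with trivial character, ordinary at a prime $p\nmid N_fN_gN_h$. We embed $\bar\Q$ in $\mathbb C$ and in $\bar\Q_p$, and take coefficients in a large finite extension $L_p$ of $\Q_p$. Whenever $g$ and $h$ appear, the eigenvalues of $\Frob_p$ are required to satisfy
\[
\alpha_g\neq\beta_g,\qquad \alpha_h\ne\beta_h .
\]
The restriction of $V=V_f\otimes W$ to $G_{\Q_p}$ is then the sum of the four pieces $V^{\triangle\heartsuit}=V_f\otimes V_g^\triangle\otimes V_h^\heartsuit$, with $\triangle,\heartsuit\in\{\alpha,\beta\}$. Write $\pi_{\triangle\heartsuit}$ for the projections.

If the Bloch--Kato Selmer group $\Sel_p(V)$ is zero, the relaxed Selmer group $\Sel_{(p)}(V)$ maps isomorphically to the singular quotient $\coh^1_s(\Q_p,V)$. Let $\xi^{\triangle\heartsuit}$ correspond to a generator of the line $\coh^1_s(\Q_p,V^{\triangle\heartsuit})$, and put
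\[
R_{\beta\alpha}(f):=\pi_{\alpha\beta}\res_p\xi^{\beta\beta}\in\coh^1_f(\Q_p,V^{\alpha\beta}).
\]
This is a local point on the abelian variety of $f$, defined up to a scalar. For $f$ attached to an elliptic curve, Gatti, Guitart, Masdeu and Rotger \cite{GGMR} proved that, up to periods and explicit factors,
\begin{equation}\label{eq:ggmr}
\Lg(2,1,1)\ \doteq\ \log_p R_{\beta\alpha}(f)\times\sqrt{L(f\otimes\rho,1)} .
\end{equation}
This is the rank $0$ counterpart of the Elliptic Stark Conjecture of \cite{DLR}. Gatti and Rotger \cite{GR} later related the local point to Kolyvagin classes, for theta series at an inert prime of multiplicative reduction.

It was left open when the two sides of \eqref{eq:ggmr} are non-zero. They vanish if $g$ and $h$ come from one imaginary quadratic field in which $p$ splits \cite[\S4]{GGMR}, and the computations in \cite[\S5]{GGMR} produce further zeros as well as non-zero values. The question resembles Leopoldt's conjecture, but there are no algebraic points to which transcendence theory could be applied. The non-vanishing theorem of Castella and Hsieh \cite{CH} concerns crystalline classes in rank $2$, and we know of no earlier non-vanishing theorem for $R_{\beta\alpha}$.

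We answer the question generically in $f$. To say what this means, let $H/\Q$ be a finite Galois extension with group $G$. Let $f_0\in S_2(N_0)$ be a newform with trivial character whose coefficients lie in $\Z_p$, with Galois representation $r_0:G_\Q\to\GL_2(\Z_p)$ and reduction $\bar r$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $p\ge 7$ is unramified in $H$, does not divide $N_0|G|$, and is ordinary for $f_0$.
\item The image of $\bar r$ is $\GL_2(\F_p)$.
\item For $v\mid N_0$, if $r_0(I_v)$ is infinite then $p$ divides the order of $\bar r(I_v)$.
\end{enumerate}
\end{assumption}

This assumption is in force throughout. For an elliptic curve without complex multiplication it excludes finitely many ordinary primes. Call a prime $q\nmid pN_0$ \emph{admissible} if it splits completely in $H$ and
\[
q\not\equiv\pm1,\qquad a_q(f_0)\equiv-(q+1)\pmod p .
\]
Let $\cF$ be the set of newforms $f$ of weight two and trivial character, with coefficients in $\Z_p$ and residual representation $\bar r$, which satisfy (3) at the primes $v\mid N_0$ and whose level is $N_0$ times a product of distinct admissible primes. We write $f'\equiv f \pmod{p^n}$ if the Galois lattices $T_{f'}$ and $T_f$ are isomorphic modulo $p^n$. These congruences define a topology on $\cF$, and we shall see that every non-empty open set is infinite.

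For the triple product we take $H$ to be the field cut out by $\rho_g\oplus\rho_h$. Let $\cF^\circ$ be the set of $f\in\cF$ such that, with $N=\operatorname{lcm}(N_f,N_g,N_h)$,
\begin{equation}\label{eq:period}
\langle f(d_1z),\,g(d_2z)h(d_3z)\rangle\neq0\quad\text{for some }d_1\mid N/N_f,\ d_2\mid N/N_g,\ d_3\mid N/N_h .
\end{equation}
This condition implies $L(f\otimes\rho,1)\ne0$ \cite{HK}. It is equivalent to it when all local signs are $+1$, as is assumed in \cite{GGMR}; see \cite[Proposition 2.1]{DLR}. Call the pair $(g,h)$ \emph{exceptional} if
\begin{enumerate}
\item[(i)] $\rho_g$ and $\rho_h$ are induced from a common quadratic field in which $p$ splits, or
\item[(ii)] $\rho$ is a sum of characters of order at most $2$.
\end{enumerate}
In both cases $g$ and $h$ are dihedral. Our main result is the following dichotomy.

\begin{theorem*}[cf.\ Theorems \ref{thm:main} and \ref{thm:exceptional}]
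If $(g,h)$ is exceptional, then $R_{\beta\alpha}(f)=0$ for every $f$ with $\Sel_p(V)=0$.

If $(g,h)$ is not exceptional, then the forms $f\in\cF^\circ$ with
\[
\Sel_p(V)=0\qquad\text{and}\qquad R_{\beta\alpha}(f)\neq0
\]
form an open dense subset of $\cF^\circ$, which is itself open in $\cF$. If moreover $\rho_g$ is not induced from a real quadratic field in which $p$ splits, then $\Lg(2,1,1)\neq0$ for each of these forms and a suitable choice of test vectors.
\end{theorem*}

Thus, for a non-exceptional pair, an elliptic curve satisfying Assumption \ref{ass} and \eqref{eq:period} is congruent modulo every power of $p$ to infinitely many newforms with $R_{\beta\alpha}\ne0$. Corollary \ref{cor:unconditional} gives a version in which no initial form $f_0$ has to be supplied. The shape of the statement recalls the theorem of Ghate and Vatsal \cite{GV} on local splitting in Hida families. Like that theorem, it is generic: we do \emph{not} decide whether $R_{\beta\alpha}$ vanishes for a given elliptic curve, and the newforms we construct need not have rational coefficients.

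The dichotomy follows from a statement about an arbitrary Galois extension $H$. Put
\[
X_f=\coh^1(H,T_f),\qquad P_f=\bigoplus_{w\mid p}\coh^1(H_w,T_f).
\]
Call $\eta\in P_f$ \emph{isotropic} if it is orthogonal to all of its $G$-conjugates under the Tate pairing. By global reciprocity, the restriction of a global class is isotropic.

\begin{theorem*}[cf.\ Theorems \ref{thm:nondeg} and \ref{thm:density}]
For $f$ in an open dense subset of $\cF$, the module $X_f$ injects into $P_f$ and is free of rank one over $\Z_p[G]$. If $\xi$ generates it, then \emph{every} isotropic $\eta\in P_f$ close to $\res_p\xi$ is a limit of restrictions of generators of $X_{f'}$, with $f'\in\cF$.
\end{theorem*}

This is a topological version, for congruent newforms, of the principle of Poonen and Rains \cite{PR} that the global classes form a random Lagrangian subspace. It has the following consequence, which applies also to Artin representations for which no Euler system is known.

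\begin{theorem*}[cf.\ Corollary \ref{cor:minimal}]
For $f$ in an open dense subset of $\cF$ and every absolutely irreducible representation $W_0$ of $G$, the space $\Sel_p(V_f\otimes W_0)$ has dimension at most $1$, and is zero unless $W_0$ is orthogonal.
\end{theorem*}

In \S\ref{sec:selmer} we study how Selmer groups vary in $\cF$. The core of the paper is \S\ref{sec:lifting}, where a Galois representation and a cohomology class are lifted together, as one homomorphism to a non-reductive group. We use Ramakrishna's method \cite{Ra} and the device of Khare, Larsen and Ramakrishna \cite{KLR} of adding auxiliary primes in pairs; see \cite{CP,FKP,NP} for developments of these ideas for reductive groups. The new feature is that the auxiliary primes cannot kill the whole obstruction. A commutator calculation bounds the part they miss, and isotropy makes that part vanish. The density theorem is deduced in \S\ref{sec:density}. In \S\ref{sec:nonvanishing} we combine it with the reciprocity laws of \cite{DR,BSV} and with a congruence between periods in the style of Vatsal \cite{Va}. The exceptional pairs are treated in \S\ref{sec:theta}.

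\section{The Selmer groups of congruent newforms}\label{sec:selmer}

This section collects standard facts about lifts of $\bar r$ and proves two continuity lemmas. Until the end of \S\ref{sec:density} the field $H$ is arbitrary. We write $\coh^i_S(A)$ for the cohomology of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$, and $A^D=\Hom(A,\mu_p)$ for a module killed by $p$. A bar denotes reduction modulo $p$. A \emph{$G$-lattice} is a $\Z_p[G]$-module $B$ that is free of finite rank over $\Z_p$, and $B^\vee$ is its linear dual.

\subsection{Representations attached to the forms in $\cF$}\label{sec:local}

All lifts of $\bar r$ are taken with cyclotomic determinant, so that $\det$ gives a symplectic pairing with values in $\Z_p(1)$ or $\Z/p^k(1)$. Let $\bar T$ be the space of $\bar r$, and let $\fa=\mathfrak{sl}_2(\F_p)$ with the adjoint action. At an admissible prime $q$, a lift is \emph{special} if on $G_{\Q_q}$ it is conjugate to
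\[
\nu\otimes\begin{pmatrix}\chi_{\rm cyc}&*\\0&1\end{pmatrix},
\]
with $\nu$ the unramified quadratic character. On $G_{\Q_q}$ we have $\fa=\F_p(1)\oplus\F_p\oplus\F_p(-1)$, and
\begin{equation}\label{eq:Nq}
\coh^1(\Q_q,\fa)=\coh^1_{\rm ur}(\Q_q,\fa)\oplus\cN_q,\qquad \cN_q:=\coh^1(\Q_q,\F_p(1)).
\end{equation}
Both summands are lines, and $\cN_q$ pairs perfectly with $\coh^1_{\rm ur}(\Q_q,\fa^D)$.

We use four local deformation conditions: flat at $p$, minimally ramified at $v\mid N_0$, special at an admissible prime, and unramified at a prime not dividing $pN_0$. Each is liftable. Its tangent space $\cN_v\subset\coh^1(\Q_v,\fa)$ has dimension $\dim\coh^0(\Q_v,\fa)$, plus one if $v=p$, and in the special case it is the line in \eqref{eq:Nq}; see \cite{Ra} and \cite[\S2.4]{CHT}. By the modularity theorem of Wiles, Taylor and Diamond \cite{Wi,Di}, the set $\cF$ corresponds to the lifts to $\Z_p$ that are flat at $p$, minimally ramified at $v\mid N_0$, special at a finite set of admissible primes, and unramified elsewhere. All primes of that finite set divide the level, by the Weil bound. Every $f\in\cF$ is ordinary, with $a_v(f)=a_v(f_0)$ for $v\mid N_0$ and $a_q(f)=-1$ for $q\mid N_f/N_0$.

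Let $r$ be a lift to $\Z/p^k$. It is surjective, and the field it cuts out is linearly disjoint from $H$. Indeed, a common quotient of the two Galois groups has order prime to $p$, so it factors through the determinant, while $H$ is unramified at $p$. Thus $\Gamma_r:=G_H\cap\ker r$ satisfies $G_\Q/\Gamma_r=\GL_2(\Z/p^k)\times G$. Moreover
\begin{equation}\label{eq:vanishing}
\coh^1(G_\Q/\Gamma_r,A)=0\qquad\text{for }A=\bar T\otimes\bar B,\ \fa^D,\ \fa .
\end{equation}
For the first two modules, use the action of the central element $2$. For $\fa$, one has $\coh^1(\GL_2(\F_p),\fa)=0$ because $p\ge7$. For $k\ge2$ the equivariant maps from the kernel of reduction to $\fa$ form a line, on which transgression is injective because $\SL_2(\Z/p^2)\to\SL_2(\F_p)$ does not split.

Call $\bar x\in\coh^1(\Q,\bar T\otimes\bar B)$ \emph{full} if its image in $\coh^1(\Q,\bar T\otimes B')$ is non-zero for every non-zero $G$-quotient $B'$ of $\bar B$.

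\begin{lemma}\label{lem:full}
A full class restricts to a surjective homomorphism $\Gamma_r\to\bar T\otimes\bar B$.
\end{lemma}
\begin{proof}
The image is stable under $\GL_2(\F_p)\times G$, so it equals $\bar T\otimes B''$ for a submodule $B''$. By \eqref{eq:vanishing} the class dies in $\bar T\otimes(\bar B/B'')$.
\end{proof}

\subsection{Selmer groups}

For $f\in\cF$, let $S_f$ be the set of primes that divide $pN_f$ or ramify in $H$. By purity, $\coh^0$ and $\coh^2$ of $V_f\otimes B$ vanish at every prime, and $\coh^1$ vanishes at every prime other than $p$. The module
\[
X_f(B):=\coh^1_S(T_f\otimes B)
\]
is independent of $S\supset S_f$ and is a lattice in the relaxed Selmer group. Let $Y_f(B)$ be the saturated submodule of classes whose restriction at $p$ is torsion. Poitou--Tate duality and the Euler characteristic formula give
\begin{equation}\label{eq:ranks}
\rk X_f(B)-\rk B=\rk\coh^2_S(T_f\otimes B)=\rk Y_f(B^\vee).
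\end{equation}
If $T_f^-$ denotes the inertia coinvariants of $T_f$ at $p$, then $\coh^1_s(\Q_p,V_f\otimes B)=\coh^1(\Q_p,T_f^-\otimes B)\otimes\Q_p$.

At an admissible prime $q$, Frobenius acts on $\bar T\otimes\bar B$ with eigenvalues $-1$ and $-q$, which differ from $1$ and $q$. So for any lift $T$ of $\bar T$,
\begin{equation}\label{eq:acyclic}
\coh^i(\Q_q,T\otimes B)=0\quad\text{for all }i .
\end{equation}
If $T\otimes B$ is unramified outside $S\ni p$, it follows that $\coh^i_S(T\otimes B)$ does not change when admissible primes are added to $S$.

We shall often use the following remark. Let $A$ be a $G_{\Q_v}$-lattice with $\coh^0(\Q_v,A)=0$, and suppose that $p^e$ kills the torsion of $\coh^1(\Q_v,A)$. Then
\begin{equation}\label{eq:torsion}
A'/p^{e+1}\cong A/p^{e+1}\ \Longrightarrow\ p^e\text{ kills the torsion of }\coh^1(\Q_v,A').
\end{equation}
This holds because the hypothesis on $A$ says exactly that $p^e$ kills $\coh^0(\Q_v,A/p^{e+1})$.

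\begin{lemma}\label{lem:reduction}
Fix $f\in\cF$, a $G$-lattice $B$ and $k\geq1$. For all $f'$ close enough to $f$,
\[
X_{f'}(B)/p^k\subset X_f(B)/p^k\qquad\text{and}\qquad Y_{f'}(B)/p\subset Y_f(B)/p,
\]
inside the cohomology of $T_f\otimes B/p^k$ and of $\bar T\otimes \bar B$ respectively.
\end{lemma}
\begin{proof}
Put $M=T_f\otimes B$. Let $p^e$ kill the torsion of $\coh^2_{S_f}(M)$ and of $\coh^1(\Q_p,M)$, and let $f'\equiv f\pmod{p^{k+e}}$. By \eqref{eq:acyclic}, a class $x'\in X_{f'}(B)$ reduces into $\coh^1_{S_f}(M/p^{k+e})$. The obstruction to lifting its reduction modulo $p^k$ is $p^e$ times a torsion element of $\coh^2_{S_f}(M)$. Hence $x'\equiv x\pmod {p^k}$ for some $x\in X_f(B)$.

If $x'\in Y_{f'}(B)$, then $p^e\res_px\in p^k\coh^1(\Q_p,M)$ by \eqref{eq:torsion}. Now $X_f(B)/Y_f(B)$ embeds in $\coh^1(\Q_p,M)$ modulo torsion. For the second inclusion we may take $k$ as large as we like, and then $x\in Y_f(B)+pX_f(B)$.
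\end{proof}

\begin{lemma}\label{lem:independent}
Let $A$ be a $G_{\Q_p}$-lattice without invariants, and let $y_1,\dots,y_d\in\coh^1(\Q_p,A)$ be linearly independent. There is $k$ with the following property. If $A'/p^k\cong A/p^k$ and $y_i'\in\coh^1(\Q_p,A')$ has the same reduction as $y_i$, then $y'_1,\dots,y'_d$ are linearly independent.
\end{lemma}
\begin{proof}
Let $p^e$ kill the torsion of $\coh^1(\Q_p,A)/\sum\Z_py_i$, and hence that of $\coh^1(\Q_p,A)$. Take $k>2e$. Suppose $\sum c_iy_i'$ is torsion and some $c_i$ is a unit. By \eqref{eq:torsion}, $p^e\sum c_iy_i=p^ky$ for some $y$. Then $p^ey\in\sum\Z_py_i$, so $p^k$ divides every $p^{2e}c_i$, which is absurd.
\end{proof}

\subsection{The Hermitian pairing}\label{sec:hermitian}

Let $\Lambda=\Z_p[G]$, with the involution $\sigma^*=\sigma^{-1}$. An element $s$ is \emph{skew} if $s^*=-s$. By Shapiro's lemma $X_f=X_f(\Lambda)$ and $P_f=\coh^1(\Q_p,T_f\otimes\Lambda)$, and these are right $\Lambda$-modules. The pairing $(t\otimes\lambda,t'\otimes\lambda')\mapsto\det(t,t')\lambda^*\lambda'$ induces $\{\ ,\ \}:P_f\times P_f\to\Lambda$. This is perfect after inverting $p$, and
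\[
\{x\lambda,y\mu\}=\lambda^*\{x,y\}\mu,\qquad \{y,x\}=\{x,y\}^*.
\]
A class $\eta$ is isotropic if and only if $\{\eta,\eta\}=0$. For an $L_p[G]$-module $W$, the global and local cohomology of $V_f\otimes W$ are $X_f\otimes_\Lambda W$ and $P_f\otimes_\Lambda W$. If $W$ carries a non-degenerate symmetric invariant form $(\ ,\ )$, the local Tate pairing is
\begin{equation}\label{eq:tate}
\langle x\otimes w,y\otimes w'\rangle=(w,\{x,y\}w').
\end{equation}

\section{Lifting a Galois representation together with a cohomology class}\label{sec:lifting}

Fix $f\in\cF$, a finite set $S\supset S_f$ and a $G$-lattice $B$, and put $M=T_f\otimes B$. A symmetric $G$-invariant form $b:B\times B\to\Z_p$ gives an alternating pairing $\det\otimes\, b$ on $M$. It induces a symmetric pairing $b_v$ on $\coh^1(\Q_v,M/p^m)$ with values in $\Z/p^m$. This section is devoted to the following theorem.

\begin{theorem}\label{thm:lifting}
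Let $1\le n\le m$, and let $x\in\coh^1_S(M/p^n)$ have full reduction $\bar x$. For $v\in S$ let $x_v\in\coh^1(\Q_v,M/p^m)$ be a lift of $\res_vx$, and suppose that
\begin{equation}\label{eq:isotropy}
\sum_{v\in S}b_v(x_v,x_v)=0\qquad\text{for every symmetric invariant form } b .
\end{equation}
Then there are infinitely many $f'\in\cF$, of level $N_fQ$ with $Q$ prime to $S$, for which there exist
\begin{enumerate}
\item a symplectic identification $T_{f'}/p^n=T_f/p^n$ of $G_\Q$-modules;
\item a class $x'\in\coh^1_{S\cup Q}(T_{f'}\otimes B/p^m)$ that lifts $x$;
\item for each $v\in S$, a symplectic $G_{\Q_v}$-isomorphism $T_{f'}/p^m\cong T_f/p^m$ that lifts {\rm(1)} and takes $\res_vx'$ to $x_v$.
\end{enumerate}
\end{theorem}

Taking $B=0$ shows that non-empty open subsets of $\cF$ are infinite.

\subsection{The deformation problem}

A \emph{pair modulo $p^j$} is a lift $r$ of $\bar r$ to $\Z/p^j$ together with a cocycle with values in $r\otimes B$. We view it as a homomorphism from $G_\Q$ to
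\[
\cG_j=\big((\Z/p^j)^2\otimes B\big)\rtimes\big(\GL_2(\Z/p^j)\times G\big).
\]
Fix a cocycle representing $x$; all our pairs reduce to $(\bar x,\bar r)$. For $j\geq 1$, the elements of determinant one in the kernel of $\cG_{j+1}\to\cG_j$ form the abelian group $\fg=\bar M\oplus\fa$. Conjugation gives it the Galois action
\[
\sigma(u,a)=\big(\sigma u-(\sigma a)\,\bar x(\sigma),\ \sigma a\big).
\]
Thus there are exact sequences
\[
0\to\bar M\to\fg\to\fa\to0,\qquad 0\to\fa^D\to\fg^D\to\bar M^D\to0 .
\]
The obstruction to lifting a pair from $p^j$ to $p^{j+1}$ lies in $\coh^2(\fg)$. When it vanishes, the lifts up to conjugation by $\fg$ form a torsor under $\coh^1(\fg)$.

In this subsection and the next, $\Sigma\subset\Sigma'$ are obtained from $S$ by adding finitely many admissible primes, and $r$ is a lift of $\bar r$ to some $\Z/p^k$, unramified outside $\Sigma$. Put $\Gamma=\Gamma_r$, and let $\Gamma'\subset\Gamma$ be the common kernel of all classes in
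\[
\coh^1_S(\bar M\oplus\bar M^D)=\coh^1_{\Sigma'}(\bar M\oplus\bar M^D).
\]
The group $\Gamma'$ is open and normal in $G_\Q$, contains $[\Gamma,\Gamma]$, and acts trivially on $\fg$ and $\fg^D$. The central element $-1$ of $G_\Q/\Gamma$ acts as $-1$ on $\Gamma/\Gamma'$, and trivially on $\fa$ and $\fa^D$. Together with \eqref{eq:vanishing} this gives
\begin{equation}\label{eq:vanishing2}
\coh^1(G_\Q/\Gamma',\fa)=\coh^1(G_\Q/\Gamma',\fa^D)=0 .
\end{equation}
The classes that our auxiliary primes will fail to detect are those in
\[
Z:=\coh^1(G_\Q/\Gamma',\fg^D)\subset\coh^1_\Sigma(\fg^D).
\]
For an invariant bilinear form $b$ on $\bar B$, let $\Phi_b:\bar M\to\bar M^D$ be the map defined by $\det\otimes\, b$.

\begin{lemma}\label{lem:Z}
The map $Z\to\coh^1_S(\bar M^D)$ is injective, and every class in its image equals $\Phi_b\bar x$ for a symmetric invariant form $b$.
\end{lemma}
\begin{proof}
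Injectivity follows from \eqref{eq:vanishing2}. Let $\phi$ be a cocycle on $G_\Q/\Gamma'$, with image $y$ in $\bar M^D$. For $\sigma,\tau\in\Gamma$ we have $\phi(\sigma\tau)=\phi(\tau\sigma)$, that is, $(\sigma-1)\phi(\tau)=(\tau-1)\phi(\sigma)$. By the formula for the action on $\fg$, this says that
\begin{equation}\label{eq:commutator}
y(\tau)\big(a\,\bar x(\sigma)\big)=y(\sigma)\big(a\,\bar x(\tau)\big)\qquad(a\in\fa).
\end{equation}
By Lemma \ref{lem:full}, $\bar x(\Gamma)=\bar M$. Since $\fa\bar M$ spans $\bar M$, the identity shows that $y(\tau)=0$ whenever $\bar x(\tau)=0$. So on $\Gamma$ the map $y$ is $\bar x$ followed by a $G_\Q$-homomorphism $\bar M\to\bar M^D$. Any such homomorphism is $\Phi_b$ for an invariant form $b$, and $y=\Phi_b\bar x$ in cohomology by \eqref{eq:vanishing}. Now \eqref{eq:commutator} reads
\[
\det(t',at)\,b(w',w)=\det(t,at')\,b(w,w')\qquad(t,t'\in\bar T,\ w,w'\in\bar B).
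\]
As $a$ has trace zero, $\det(t',at)=\det(t,at')$. Hence $b$ is symmetric.
\end{proof}

\subsection{Auxiliary primes}

Let $\omega$ be the Teichm\"uller lift of $2$. Choose $\sigma_0\in G_H$ with $r(\sigma_0)=\operatorname{diag}(-\omega,-1)$. After raising it to a large power of $p$, we may assume that its order in $G_\Q/\Gamma'$ is prime to $p$. A \emph{test prime} is a prime $q\notin\Sigma$ with a chosen Frobenius element in $\Gamma'\sigma_0$. Such a prime is admissible, and $r$ is special at it.

The coinvariants of $\sigma_0$ in $\fg$ and in $\fa$ coincide and form a line, and the same holds for $\fa^D$ and $\fg^D$. Identify these lines with $\F_p$. For a class $c$ in one of these four modules that is unramified at a test prime $q$, let $c(q)\in\F_p$ be the image of its value at Frobenius. By \eqref{eq:acyclic}, $\coh^1(\Q_q,\fg)=\coh^1(\Q_q,\fa)$. We extend $c\mapsto c(q)$ to this whole group by letting it vanish on $\cN_q$. Finally, let $\epsilon_q\in\cN_q$ be the class with $\langle\epsilon_q,\phi\rangle_q=\phi(q)$ for unramified $\phi\in\coh^1(\Q_q,\fg^D)$.

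\begin{lemma}\label{lem:chebotarev}
Let $\ell$ be a linear form on $\coh^1_{\Sigma'}(\fa)$, and $\ell'$ a linear form on $\coh^1_{\Sigma'}(\fg^D)$ that vanishes on $Z$. There are infinitely many test primes $q$ such that $c(q)=\ell(c)$ and $\phi(q)=\ell'(\phi)$ for all classes $c$ and $\phi$ in these two groups.
\end{lemma}
\begin{proof}
On $\Gamma'$, every $\phi$ takes values in $\fa^D$. So restriction defines an equivariant homomorphism
\[
\Gamma'\longrightarrow\Hom\big(\coh^1_{\Sigma'}(\fa),\fa\big)\oplus\Hom\big(\coh^1_{\Sigma'}(\fg^D)/Z,\fa^D\big).
\]
The modules $\fa$ and $\fa^D$ are absolutely irreducible and not isomorphic. If the map were not onto, its image would therefore be killed by evaluation at some $c\neq0$ or at some $\phi\notin Z$. The first is excluded by \eqref{eq:vanishing2} and the second by the definition of $Z$.

The value of a cocycle at $\tau\sigma_0$, for $\tau\in\Gamma'$, is the sum of its values at $\tau$ and at $\sigma_0$. Classes in $Z$ are trivial on $\langle\sigma_0\rangle$, because of the order of $\sigma_0$. So a suitable $\tau\sigma_0$ gives the required values, and Chebotarev's theorem concludes.
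\end{proof}

For $z\in\bigoplus_{v\in\Sigma}\coh^1(\Q_v,\fg)$ write $\langle z,\phi\rangle=\sum_v\langle z_v,\res_v\phi\rangle_v$. The next lemma adapts the two-prime argument of \cite{KLR}.

\begin{lemma}\label{lem:twoprimes}
If $z$ is orthogonal to $Z$, there are test primes $q,q'$ and a class $c\in\coh^1_{\Sigma\cup\{q,q'\}}(\fg)$ such that $\res_vc=z_v$ for $v\in\Sigma$, $\res_qc\in\cN_q$ and $\res_{q'}c\in\cN_{q'}$.
\end{lemma}
\begin{proof}
We construct test primes $q_1,q_2,\dots$ and classes $c_j\in\coh^1_{\Sigma\cup\{q_j\}}(\fg)$, ramified at $q_j$ and equal to $z/2$ on $\Sigma$, such that
\begin{equation}\label{eq:links}
c_i(q_j)=c_j(q_i)=-c_i(q_i)\qquad\text{for } i<j .
\end{equation}
Suppose this done for $i<j$, and put $\Sigma'=\Sigma\cup\{q_1,\dots,q_{j-1}\}$. Let $z'$ be the family of local classes on $\Sigma'$ which is $z/2$ on $\Sigma$, and which at $q_i$ is the unramified class of value $-c_i(q_i)$. It is orthogonal to $Z$, since the classes in $Z$ are unramified at $q_i$.

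The images of the $c_i$ in $\coh^1_{\Sigma'}(\fa)$ are linearly independent, as their ramification shows. By Lemma \ref{lem:chebotarev} we can choose $q_j\notin\Sigma'$ with $c_i(q_j)=-c_i(q_i)$ for $i<j$, and with
\[
\langle z',\phi\rangle+\langle\epsilon_{q_j},\phi\rangle_{q_j}=0\qquad\text{for all }\phi\in\coh^1_{\Sigma'}(\fg^D).
\]
By Poitou--Tate duality there is $c_j\in\coh^1_{\Sigma'\cup\{q_j\}}(\fg)$ that equals $z'$ on $\Sigma'$ and differs from $\epsilon_{q_j}$ at $q_j$ by an unramified class. This completes the induction.

Among the first $p+1$ indices there are two, $i<j$, with $c_i(q_i)=c_j(q_j)$. By \eqref{eq:links}, the class $c=c_i+c_j$ has $c(q_i)=c(q_j)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lifting}}

\emph{Step 1: enlarging $S$.} We may add a prime $v$ to $S$ and take for $x_v$ an unramified lift of $\res_v x$. This preserves \eqref{eq:isotropy} and strengthens the conclusion. Apply the above with $r=\bar r$ and $\Sigma=S$. A non-zero class in $\coh^1_S(\bar M^D)$ is non-zero on $\Gamma$. By Lemma \ref{lem:Z}, a non-zero class in $\coh^1_S(\fg^D)$ with zero image in $\coh^1_S(\bar M^D)$ is non-zero on $\Gamma'$. So each of the finitely many non-zero classes of these two groups is locally non-zero at some prime outside $S$. We add these primes to $S$. A class that is locally trivial at them is unramified there, so now the maps
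\begin{equation}\label{eq:injective}
\coh^1_S(\bar M^D)\to\bigoplus_{v\in S}\coh^1(\Q_v,\bar M^D),\qquad
\coh^1_S(\fg^D)\to\bigoplus_{v\in S}\coh^1(\Q_v,\fg^D)
\end{equation}
are injective.

\emph{Step 2: lifting the pair modulo $p^m$.} Represent $x_v$ by a cocycle that reduces to the cocycle $x$, and let $\varrho_v$ be the local pair formed by $x_v$ and $T_f/p^m$. For $n\le j\le m$ we construct a pair $\varrho_j$ modulo $p^j$ and a finite set $Q_j$ of admissible primes outside $S$, with these properties:
\begin{itemize}
\item $\varrho_j$ lifts $(x,T_f/p^n)$ and is unramified outside $S\cup Q_j$;
\item its $\GL_2$-component is special at the primes of $Q_j$;
\item at $v\in S$ it is conjugate to $\varrho_v\bmod p^j$ by an element of determinant one that is trivial modulo $p^n$.
\end{itemize}
For $j=n$ take $Q_n=\emptyset$. Given $\varrho_j$ with $j<m$, put $\Sigma=S\cup Q_j$. At each prime of $\Sigma$ we choose a local lift of $\varrho_j$ of the required kind. At $v\in S$ this is a conjugate of $\varrho_v \bmod p^{j+1}$. At $q\in Q_j$ it exists because the special condition is liftable and the cocycle is a coboundary, by \eqref{eq:acyclic}.

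The global obstruction in $\coh^2_\Sigma(\fg)$ is therefore locally trivial on $\Sigma$. By \eqref{eq:injective} no non-zero class of $\coh^1_\Sigma(\fg^D)$ is locally trivial on $\Sigma$, so the obstruction vanishes by Poitou--Tate duality. Let $\varrho$ be a lift of $\varrho_j$ unramified outside $\Sigma$, and use its $\GL_2$-component $r$ to define $Z$. Let $z_v\in\coh^1(\Q_v,\fg)$ be the class that twists $\varrho$ into the chosen local lift at $v\in\Sigma$.

We claim that $z$ is orthogonal to $Z$. By Lemma \ref{lem:Z} and \eqref{eq:injective}, the space $Z$ injects into $\bigoplus_{v\in S}\coh^1(\Q_v,\bar M^D)$. So there is $\delta\in\bigoplus_{v\in S}\coh^1(\Q_v,\bar M)$ such that $z+\delta$ is orthogonal to $Z$. Apply Lemma \ref{lem:twoprimes} to $z+\delta$ and twist $\varrho$ by the resulting class. We obtain a global pair modulo $p^{j+1}$, ramified outside $S$ only at admissible primes, whose class at $v\in S$ is symplectically identified with $x_v+p^j\delta_v$. Global reciprocity for this pair, together with \eqref{eq:acyclic} and \eqref{eq:isotropy}, gives
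\[
0\equiv\sum_{v\in S}b_v(x_v+p^j\delta_v,\ x_v+p^j\delta_v)\equiv2p^j\sum_{v\in S}b_v(\bar x,\delta_v)\pmod{p^{j+1}}
\]
for every symmetric invariant form $b$ on $B$. Since $p\nmid 2|G|$, every symmetric invariant form on $\bar B$ lifts to one on $B$. By Lemma \ref{lem:Z}, $\delta$ is orthogonal to $Z$, and the claim follows.

Now apply Lemma \ref{lem:twoprimes} to $z$ itself, and let $\varrho_{j+1}$ be the twist of $\varrho$ by the class $c$ it provides. This pair has the required behaviour on $\Sigma$. At the two new primes, $r$ is special and $c$ lies in the tangent space of the special condition, so the twist is special too.

\emph{Step 3: lifting to characteristic zero.} This is Ramakrishna's argument \cite{Ra}, carried out with admissible primes. Let $r$ be the $\GL_2$-component of $\varrho_m$, and put $\Sigma=S\cup Q_m$. At the primes of $S$ impose the conditions of \S\ref{sec:local} that $T_f$ satisfies, and at $Q_m$ impose the special condition. Then $r$ satisfies all of them. As $\bar r$ is odd, the Greenberg--Wiles formula shows that the Selmer group of $\fa$ for the spaces $\cN_v$ and its dual Selmer group have the same dimension.

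Suppose they contain non-zero classes $c$ and $\phi$. By \eqref{eq:vanishing2} the image of $\phi$ in $\coh^1(\fg^D)$ is not in $Z$. So Lemma \ref{lem:chebotarev} gives a test prime $q$ with $c(q)\ne0$ and $\phi(q)\neq0$. Since $\phi(q)\ne0$, relaxing the condition at $q$ does not enlarge the Selmer group. Since $c(q)\neq0$, imposing $\cN_q$ then makes it smaller. After finitely many such steps the dual Selmer group is zero.

At that point $\coh^2$ of $\fa$ injects into the sum of the local groups, and $\coh^1$ of $\fa$ surjects onto $\bigoplus_v\coh^1(\Q_v,\fa)/\cN_v$. Hence $r$ lifts step by step to $\Z_p$ within the local conditions. The lift comes from a form $f'\in\cF$, and the cocycle of $\varrho_m$ gives $x'$. We were free to add any test prime at the start of this step, so there are infinitely many such $f'$. \qed

\section{Density of the non-crystalline classes}\label{sec:density}

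We now apply Theorem \ref{thm:lifting} twice: first to remove the classes that are trivial at $p$, and then to move the remaining ones. Call $f\in\cF$ \emph{non-degenerate} if $Y_f(\Lambda)=0$. In that case \eqref{eq:ranks} gives $\rk X_f(B)=\rk B$ for every $B$, so $X_f\otimes\Q_p$ is the regular representation. As $p\nmid|G|$, the module $X_f$ is then free of rank one over $\Lambda$. Since $X_f/p$ embeds in $\coh^1(\Q,\bar T\otimes\bar\Lambda)$, a generator has full reduction.

\begin{theorem}\label{thm:nondeg}
The non-degenerate forms are open and dense in $\cF$.
\end{theorem}
\begin{proof}
Openness follows from Lemma \ref{lem:reduction}. In a given non-empty open set, choose $f$ with $\rk Y_f(\Lambda)$ minimal, and suppose that this rank is positive. Then there are a $G$-lattice $B$ with $\bar B$ irreducible and a class $y\in Y_f(B^\vee)$ with $\bar y\ne0$. By \eqref{eq:ranks},
\[
\dim X_f(B)/p>\rk B\ge\dim\End_G(\bar B).
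\]
So there is $x\in X_f(B)$ such that $\bar x$ is not the image of $\bar y$ under any $G$-map $\bar B^\vee\to\bar B$. This means that $(\bar x,\bar y)$ is full for $B\oplus B^\vee$.

Let $p^e$ kill the torsion of $\coh^1(\Q_w,T_f\otimes B^\vee)$ for all $w\in S_f$, and let $r$ be the representation on $T_f/p^{e+1}$. By Lemma \ref{lem:full} and Nakayama's lemma, $(x,y)$ maps $\Gamma_r$ onto $T_f\otimes(B\oplus B^\vee)/p^{e+1}$. Hence there is a prime $v\notin S_f$, with Frobenius in $\Gamma_r$, at which $x$ vanishes modulo $p^{e+1}$ and $\bar y$ does not vanish. The class $\res_vy$ has order $p^{e+1}$ modulo $p^{e+1}$. By local duality there is $\delta\in\coh^1(\Q_v,T_f\otimes B/p^{e+1})$ with $\langle\delta,y\rangle_v=1$.

Take $n>e$ large, $m=n+e+1$ and $S=S_f\cup\{v\}$, and set
\[
x_w=\res_wx\quad(w\in S_f),\qquad x_v=\res_vx+p^n\delta .
\]
The term $p^n\delta$ does not alter $b_v(x_v,x_v)$ modulo $p^m$, so \eqref{eq:isotropy} follows from reciprocity for $x$. Let $f'$ and $x'$ be given by Theorem \ref{thm:lifting}, and let $y'\in Y_{f'}(B^\vee)$. By \eqref{eq:torsion}, $p^e$ kills $\res_wy'$ for $w\in S_f$, and $y'$ is unramified at $v$. Reciprocity for $x'$ and $p^ey'$ therefore gives $\langle\bar\delta,\bar y'\rangle_v=0$.

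Thus $\bar y\notin Y_{f'}(B^\vee)/p$. Since $B^\vee$ is a summand of $\Lambda$, Lemma \ref{lem:reduction} gives $\rk Y_{f'}(\Lambda)<\rk Y_f(\Lambda)$ for large $n$. This contradicts the choice of $f$.
\end{proof}

\begin{theorem}\label{thm:density}
Let $f$ be non-degenerate and let $\xi$ generate $X_f$. Let $p^e$ kill the finite group $\coh^2_{S_f}(T_f\otimes\Lambda)$, let $n>e$, and let $\eta\in\res_p\xi+p^nP_f$ be isotropic. For every $m\ge n$ there are a non-degenerate $f'\equiv f\pmod{p^n}$, a generator $\xi'$ of $X_{f'}$, and a symplectic $G_{\Q_p}$-isomorphism $T_{f'}/p^m\cong T_f/p^m$ under which
\[
\res_p\xi'\equiv\eta\pmod{p^m}.
\]
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:lifting} with $S=S_f$, $B=\Lambda$, $x=\xi$ and precision $m+e$. Take $x_p=\eta$, and $x_v=\res_v\xi$ for $v\neq p$. An invariant form on $\Lambda$ is a linear function of $\lambda^*\lambda'$, so $b_p(\eta,\eta)=0$. The other terms of \eqref{eq:isotropy} vanish because $\res_v\xi$ is torsion. We obtain $f'$ and $x'$.

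Since the $p$-cohomological dimension is $2$, \eqref{eq:acyclic} gives
\[
\coh^2_{S\cup Q}(T_{f'}\otimes\Lambda)/p^n=\coh^2_{S\cup Q}(T_f\otimes\Lambda/p^n)=\coh^2_S(T_f\otimes\Lambda)/p^n .
\]
As $n>e$, it follows that $p^e$ kills $\coh^2_{S\cup Q}(T_{f'}\otimes\Lambda)$. So $f'$ is non-degenerate, and the reduction of $x'$ modulo $p^m$ lifts to a class $\xi'\in X_{f'}$. Finally $X_{f'}/p$ has dimension $|G|$ and contains $\bar\xi'\bar\Lambda=\bar\xi\bar\Lambda$, so $\xi'$ is a generator.
\end{proof}

We use this to put the global classes in general position. Let $W$ be an $L_p[G]$-module with a non-degenerate symmetric invariant form. Let $\Pi_f\subset\coh^1(\Q_p,V_f\otimes W)$ be one of the isotropic subspaces
\[
\coh^1_f(\Q_p,V_f\otimes W)\qquad\text{or}\qquad\coh^1(\Q_p,V_f\otimes U),
\]
where $U\subset W$ is a fixed isotropic subspace stable under $\Frob_p$. For non-degenerate $f$ with generator $\xi$, the relaxed Selmer group is $\xi\otimes W$. Put
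\[
K_f=\{w\in W:\ \res_p\xi\otimes w\in\Pi_f\}.
\]

\begin{proposition}\label{prop:general}
The function $\dim K_f$ is upper semicontinuous on the non-degenerate forms, and hence locally constant on an open dense set. If it is constant near $f$, then
\[
(w,sw')=0\qquad\text{for all }w,w'\in K_f\text{ and all skew }s\in L_p[G].
\]
\end{proposition}
\begin{proof}
Choose a $G$-stable lattice $W^\circ\subset W$. Let $A_f$ be $T_f^-\otimes W^\circ$ in the first case, and $T_f\otimes W^\circ/(W^\circ\cap U)$ in the second. For $\eta\in P_f$, let $\varphi_\eta:W\to\coh^1(\Q_p,A_f)\otimes\Q_p$ send $w$ to the image of $\eta\otimes w$. We drop $\res_p$ from the notation, so that $K_f=\ker\varphi_\xi$.

For $f'$ near $f$, Lemma \ref{lem:reduction} and equality of ranks give $X_{f'}/p^k=X_f/p^k$. So we can choose $\xi'\equiv\xi \pmod{p^k}$, and for large $k$ Lemma \ref{lem:independent} gives $\rk\varphi_{\xi'}\ge\rk\varphi_\xi$. This proves semicontinuity.

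Since $\xi$ generates a free summand of $P_f\otimes\Q_p$, there is $\zeta_1\in P_f\otimes\Q_p$ with $\{\xi,\zeta_1\}=1$. The class $\zeta=\zeta_1-\frac12\xi\{\zeta_1,\zeta_1\}$ is isotropic and has $\{\xi,\zeta\}=1$. So for skew $s\in\Lambda$, the class $\xi+t\zeta s$ is isotropic for all small $t\in\Z_p$.

Suppose $\dim K$ is constant near $f$. By Theorem \ref{thm:density} and Lemma \ref{lem:independent},
\[
\rk(\varphi_\xi+t\varphi_{\zeta s})\le\rk\varphi_\xi\qquad\text{for all small }t .
\]
This forces $\varphi_{\zeta s}$ to map the kernel of $\varphi_\xi$ into the image of $\varphi_\xi$. In other words, $\zeta\otimes sw'\in\xi\otimes W+\Pi_f$ for $w'\in K_f$. For $w\in K_f$ the class $\xi\otimes w$ is orthogonal to both summands. Hence $(w,sw')=0$ by \eqref{eq:tate}, and linearity extends this to $L_p[G]$.
\end{proof}

\begin{corollary}\label{cor:minimal}
For $f$ in an open dense subset of $\cF$ and every absolutely irreducible representation $W_0$ of $G$, one has $\dim\Sel_p(V_f\otimes W_0)\le1$, and $\Sel_p(V_f\otimes W_0)=0$ if $W_0$ is not orthogonal.
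\end{corollary}
\begin{proof}
It suffices to treat one $W_0$. Take the crystalline condition in Proposition \ref{prop:general}, so that $K_f$ is the Selmer group, and let $\dim K$ be constant near $f$. If $W_0$ is orthogonal, take $W=W_0$. The forms $(w,sw')$ are then all the alternating forms on $W_0$, so $\dim K_f\le1$.

Otherwise take $W=W_0\oplus W_0^\vee$ with the hyperbolic form, and write $K_f=K_0\oplus K_0'$. In $\coh^1(\Q_p,V_f\otimes W_0)$ the global classes and the crystalline classes each fill half the dimension, and their orthogonal complements are the corresponding spaces for $W_0^\vee$. Hence $\dim K_0=\dim K_0'$. The skew elements act on $W_0$ through the whole of $\mathfrak{gl}(W_0)$ or of $\mathfrak{sp}(W_0)$. If $K_0$ contained some $w\ne0$, the vectors $sw$ would fill $W_0$, and the proposition would give $K_0'=0$. So both spaces are zero.
\end{proof}

\section{Non-vanishing of the triple product $p$-adic $L$-function in rank $0$}\label{sec:nonvanishing}

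From now on $W=V_g\otimes V_h$, with the symmetric form $(v\otimes a,v'\otimes a')=\det(v,v')\det(a,a')$, and $H$ is cut out by $\rho_g\oplus\rho_h$. In particular, an admissible prime $q$ does not divide $N_gN_h$, and satisfies $a_q(g)=a_q(h)=2$ and $\chi(q)=1$. We first check that analytic rank $0$ survives small deformations.

\begin{proposition}\label{prop:open}
The set $\cF^\circ$ is open in $\cF$.
\end{proposition}
\begin{proof}
Let $f$ satisfy \eqref{eq:period}, and let $\cO$ be the ring of integers of $L_p$. For a product $Q$ of distinct admissible primes not dividing $N$, let $F_Q\in S_2(N_fQ,\cO)$ be the push-forward of $g(d_2z)h(d_3Qz)$ along the map $X_0(NQ)\to X_0(N_fQ)$ given by $z\mapsto d_1z$. It is integral because these curves have good reduction at $p$. Let $\lambda_f:S_2(N_f,\cO)\to\cO$ be a non-zero multiple of the projection to $f$. Then $\lambda_f(F_1)\ne0$. Choose $n$ such that $p^n\nmid\lambda_f(F_1)$ and $T_f/p^n$ is ramified at every prime dividing $N_f$.

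A form $f'\equiv f\pmod{p^n}$ has level $N_fQ$ for some such $Q$. For $q\mid Q$, the polynomial $X^2-a_q(f)X+q$ has a root $\alpha_q\equiv-1\pmod{p^n}$. Let $\pi_{q,1}$ and $\pi_{q,2}$ be the push-forwards along $z\mapsto z$ and $z\mapsto qz$ that remove $q$ from the level, and put
\[
\lambda=\lambda_f\circ\prod_{q\mid Q}(\pi_{q,1}-\alpha_q\pi_{q,2}):\ S_2(N_fQ,\cO)\to\cO .
\]
By the projection formula, $\pi_{q,1}$ and $\pi_{q,2}$ act on $g(d_2z)h(d_3Qz)$ by replacing $Q$ with $Q/q$ and applying $T_q$ to $h$ and to $g$ respectively. So both send $F_Q$ to $2F_{Q/q}$, and
\[
\lambda(F_Q)=\lambda_f(F_1)\prod_{q\mid Q}2(1-\alpha_q)\not\equiv0\pmod{p^n}.
\]

The relations $\pi_{q,1}U_q=q\pi_{q,2}$ and $\pi_{q,2}U_q=T_q\pi_{q,2}-\pi_{q,1}$ give $\lambda U_q=\alpha_q\lambda$. Hence $\lambda$ is an eigenvector for the full Hecke algebra $\mathbb T$ of $S_2(N_fQ,\cO)$, with some character $\theta$. This character is congruent modulo $p^n$ to the character $\theta'$ of $f'$. For the operators at primes dividing the level, this follows from \S\ref{sec:local} and the choice of $\alpha_q$. For $T_p$ it follows from $T_{f'}^-/p^n\cong T_f^-/p^n$, and for the others from traces of Frobenius.

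Let $\fm$ be the common maximal ideal. Since $p\nmid 2N_fQ$ and $\bar r$ is irreducible, $\mathbb T_\fm$ is Gorenstein \cite[\S2.1]{Wi}. So $S_2(N_fQ,\cO)_\fm=\Hom(\mathbb T_\fm,\cO)$ is free of rank one, on a generator $F$ say. Write the $\fm$-component of $F_Q$ as $tF$. Then $\lambda(F_Q)=\theta(t)\lambda(F)$, so $\theta'(t)\equiv\theta(t)\not\equiv0\pmod{p^n}$. The generator $F$ has a non-zero $f'$-component, and hence so does $F_Q$. This is \eqref{eq:period} for $f'$.
\end{proof}

What we need from the theory of diagonal classes is contained in the next statement.

\begin{proposition}[Darmon--Rotger]\label{prop:DR}
Let $f\in\cF^\circ$.
\begin{enumerate}
\item For each $(\triangle,\heartsuit)$, there is a generalised Kato class $\kappa^{\triangle\heartsuit}\in\Sel_{(p)}(V)$ whose image in $\coh^1_s(\Q_p,V)$ generates the line $\coh^1_s(\Q_p,V^{\triangle\heartsuit})$.
\item Suppose $\rho_g$ is not induced from a real quadratic field in which $p$ splits. If $\pi_{\alpha\beta}\res_p\kappa^{\beta\beta}\ne0$, then $\Lg(2,1,1)\neq0$ for some choice of test vectors.
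\end{enumerate}
\end{proposition}
\begin{proof}
See \cite[Propositions 2.8, 5.1, 5.2 and Theorem 5.3]{DR}, which are summarised in \cite[\S3]{GGMR}, and also \cite[Theorems A and B]{BSV}. Here $\kappa^{\beta\beta}=\kappa(f,g_\alpha,h_\alpha)$, and the other classes come from the other $p$-stabilisations. Condition \eqref{eq:period} says that $\cL_p^f(2,1,1)\neq0$ for some test vectors. The Euler factors in the reciprocity laws are non-zero because $\alpha_f$ has complex absolute value $\sqrt p$.
\end{proof}

Put $U=V_g^\beta\otimes V_h$. This is an isotropic plane, and from now on $K_f$ refers to $\Pi_f=\coh^1(\Q_p,V_f\otimes U)$.

\begin{lemma}\label{lem:plane}
Suppose $\Sel_p(V)=0$. The classes of $\Sel_{(p)}(V)$ that restrict into $\Pi_f$ form a space of dimension $0$ if $R_{\beta\alpha}(f)\neq0$, and of dimension $2$ if $R_{\beta\alpha}(f)=0$.
\end{lemma}
\begin{proof}
Such classes lie in the span of $\xi^{\beta\beta}$ and $\xi^{\beta\alpha}$. For $y$ in this span, write $\res_py=y_\alpha+y_\beta$ with $y_\beta\in\Pi_f$ and $y_\alpha\in\coh^1_f(\Q_p,V_f\otimes V_g^\alpha\otimes V_h)$. Reciprocity gives $2\langle y_\alpha,y_\beta\rangle=0$, so $(y,y')\mapsto\langle y_\alpha,y'_\beta\rangle$ is an alternating form on a plane. Its radical is $\{y:y_\alpha=0\}$, because $\coh^1_f(\Q_p,V_f\otimes V_g^\alpha\otimes V_h)$ is dual to $\coh^1_s(\Q_p,V_f\otimes U)$. Its value at $(\xi^{\beta\beta},\xi^{\beta\alpha})$ is the pairing of $R_{\beta\alpha}(f)$ with a generator of $\coh^1_s(\Q_p,V^{\beta\alpha})$.
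\end{proof}

\begin{lemma}\label{lem:group}
If $(w,sw')=0$ for all $w,w'\in U$ and all skew $s$, then $(g,h)$ is exceptional.
\end{lemma}
\begin{proof}
Let $v$ span $V_g^\beta$ and let $a,a'$ be a basis of $V_h$. For $\sigma\in G$,
\[
\big(v\otimes a,\ (\sigma^{-1}-\sigma)(v\otimes a')\big)=\det(\sigma v,v)\cdot\tr\rho_h(\sigma)\cdot\det(a,a').
\]
So $V_g^\beta$ is stable under the normal subgroup $G_0$ generated by the $\sigma$ with $\tr\rho_h(\sigma)\ne0$. The character of $\rho_h$ is supported on $G_0$. Its norm on $G_0$ is therefore $[G:G_0]$, and this index is at most $4$, with equality only if $\rho_h(G_0)$ is scalar.

Suppose $\rho_g(G_0)$ is not scalar. Then $G_0$ has exactly two stable lines in $V_g$, and $G$ permutes them transitively. The stabiliser $G_1$ of $V_g^\beta$ has index two and contains $G_0$ and $\Frob_p$. The characters of $\rho_g$ and $\rho_h$ both vanish outside $G_1$, so both representations are induced from $G_1$. This is case (i).

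Suppose $\rho_g(G_0)$ is scalar. The projective image of $\rho_g$ is not cyclic, so it equals $G/G_0\cong(\Z/2)^2$, and $\rho_h(G_0)$ is scalar as well. For each $\sigma$, the matrices $\rho_g(\sigma)$ and $\rho_h(\sigma)$ are thus both scalar or both of trace zero. Their determinants are inverse to each other, so $\rho(\sigma)^2=1$. This is case (ii).
\end{proof}

\begin{theorem}\label{thm:main}
Suppose $(g,h)$ is not exceptional. The forms $f\in\cF^\circ$ with $\Sel_p(V)=0$ and $R_{\beta\alpha}(f)\ne0$ are open and dense in $\cF^\circ$. If $\rho_g$ is not induced from a real quadratic field in which $p$ splits, each of them satisfies $\Lg(2,1,1)\neq0$ for some choice of test vectors.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:plane}, the two conditions say that $\Sel_{(p)}(V)$ injects into $\coh^1_s(\Q_p,V)$ and into $\coh^1(\Q_p,V_f\otimes W/U)$. When they hold, $\Sel_{(p)}(V)$ has dimension $4$, the least that \eqref{eq:ranks} allows. So for a lattice in $W$ the first inclusion of Lemma \ref{lem:reduction} is an equality, and Lemma \ref{lem:independent} shows that the conditions are open.

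By Theorem \ref{thm:nondeg} and Propositions \ref{prop:general} and \ref{prop:open}, every non-empty open subset of $\cF^\circ$ contains a non-degenerate $f$ near which $\dim K$ is constant. The space $\Sel_{(p)}(V)=\xi\otimes W$ has dimension $4$, and it surjects onto $\coh^1_s(\Q_p,V)$ by Proposition \ref{prop:DR}(1). Hence $\Sel_p(V)=0$.

Consider the functor $A\mapsto\coh^1_s(\Q_p,V_f\otimes A)$ on $L_p$-representations of the cyclic group $\langle\Frob_p\rangle\subset G$. It is $L_p$-linear and takes characters to lines, so it is isomorphic to the forgetful functor. Fix such an isomorphism. For $A=L_p[G]$ it takes the singular part of $\xi$ to an element $u\in L_p[G]$. By naturality it takes the singular part of $\xi\otimes w$ to $uw$. Thus $u$ acts invertibly on $W$, and $uK_f\subset U$.

Suppose $R_{\beta\alpha}(f)=0$. Then $uK_f=U$ by Lemma \ref{lem:plane}. If $s$ is skew, so is $u^*su$, and Proposition \ref{prop:general} gives
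\[
(uw,suw')=(w,u^*su\,w')=0\qquad(w,w'\in K_f).
\]
This contradicts Lemma \ref{lem:group}, and density follows.

Finally, when $\Sel_p(V)=0$ the class $\kappa^{\beta\beta}$ is a non-zero multiple of $\xi^{\beta\beta}$. So the last assertion follows from Proposition \ref{prop:DR}(2).
\end{proof}

We close the section by showing that a suitable $f_0$ can always be found.

\begin{corollary}\label{cor:unconditional}
Let $g\in S_1(N_g,\chi)$ and $h\in S_1(N_h,\bar\chi)$ be newforms, with $\rho_g$ not induced from a real quadratic field. For $p$ in a set of primes of positive density, and a suitable embedding $\bar\Q\subset\bar\Q_p$, there are infinitely many ordinary newforms $f$ of weight two and trivial character such that
\[
L(f\otimes\rho,1)\ne0,\qquad\Sel_p(V)=0,\qquad\Lg(2,1,1)\neq0
\]
for some choice of test vectors.
\end{corollary}
\begin{proof}
Put $N'=\operatorname{lcm}(N_g,N_h)$ and let $\ell$ be a large prime. The first non-zero Fourier coefficient of $g(z)h(\ell z)$ has index $\ell+1$. If this form were $F_1(z)+F_2(\ell z)$ with $F_1,F_2\in S_2(N')$, then $F_1$ would vanish to order at least $\ell$ and so be zero. The coefficient of index $\ell+1$ would then vanish. So there is a newform $f_0$, of level dividing $N'\ell$ and divisible by $\ell$, that satisfies \eqref{eq:period}. It is Steinberg at $\ell$, and therefore has no complex multiplication.

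Let $L_0$ be the Galois closure of its coefficient field, which is totally real. Consider the primes $p$ whose Frobenius in $HL_0$ is a complex conjugation. They split completely in $L_0$, and $\Frob_p$ has eigenvalues $1$ and $-1$ on $V_g$ and on $V_h$. For all but finitely many of them, Assumption \ref{ass}(2) holds by \cite{Ri}. So does (3), because the monodromy operator at each $v\mid N_0$ is given by an integral pairing that does not depend on $p$. Outside a set of density zero $a_p(f_0)\neq0$ \cite{Se}, and then by the Weil bound $a_p(f_0)$ is a unit at some prime above $p$.

The pair $(g,h)$ is not exceptional at such a prime. In case (i) the quadratic field would be real. In case (ii) the projective image of $\rho_g$ is $(\Z/2)^2$, and one of the three quadratic fields from which $\rho_g$ is induced is real. So Theorem \ref{thm:main} applies to the non-empty open set $\cF^\circ$.
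\end{proof}

\section{The case of exceptional pairs of theta series}\label{sec:theta}

It remains to show that the hypothesis of Theorem \ref{thm:main} cannot be removed. Here $f$ is any ordinary newform of weight two, trivial character and level prime to $p$; Assumption \ref{ass} plays no role.

\begin{theorem}\label{thm:exceptional}
If $(g,h)$ is exceptional and $\Sel_p(V)=0$, then $R_{\beta\alpha}(f)=0$.
\end{theorem}
\begin{proof}
In case (i) we follow \cite[\S4]{GGMR}. Let $K$ be the quadratic field. Since $\Frob_p$ lies in $G_K$ and has distinct eigenvalues, its eigenlines in $V_g$ and in $V_h$ are the $G_K$-stable lines, and the elements outside $G_K$ interchange them. Hence $V^{\alpha\alpha}\oplus V^{\beta\beta}$ and $V^{\alpha\beta}\oplus V^{\beta\alpha}$ are both stable under $G_\Q$. The class $\xi^{\beta\beta}$ belongs to the cohomology of the first summand, so its $\alpha\beta$-component is zero.

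In case (ii), let $\mu_\pm$ be the unramified character of $G_{\Q_p}$ with $\mu_\pm(\Frob_p)=\pm1$. The plane $\coh^1(\Q_p,V_f\otimes\mu_\pm)$ carries a non-degenerate symmetric pairing, and its crystalline line is isotropic. So it has exactly one other isotropic line $I_\pm$. For each character $\mu$ occurring in $\rho$, the relaxed Selmer group of $V_f\otimes\mu$ restricts to a non-crystalline isotropic line. This line is $I_+$ or $I_-$, according to the value of $\mu(p)$.

Let $W^\pm$ be the eigenspaces of $\Frob_p$ on $W$, so that $\coh^1(\Q_p,V)=\bigoplus_\pm\coh^1(\Q_p,V_f\otimes\mu_\pm)\otimes W^\pm$. We have shown that
\[
\res_p\Sel_{(p)}(V)=(I_+\otimes W^+)\oplus(I_-\otimes W^-).
\]
The line $V_g^\beta\otimes V_h^\beta$ lies in $W^+$ or in $W^-$. Therefore $\res_p\xi^{\beta\beta}$ lies in $\coh^1(\Q_p,V^{\beta\beta})$, and again its $\alpha\beta$-component is zero.
\end{proof}

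\begin{remark}
The argument in case (ii) does not use the cuspidality of $g$ and $h$. It applies to $\rho_g=\rho_h=1\oplus\chi_K$ with $p$ inert in $K$, which is the setting of the second table of zeros in \cite[\S5]{GGMR}. It shows that the local point is zero there whenever the Selmer group is.
\end{remark}

\begin{thebibliography}{GGMR}

\bibitem[BSV]{BSV} M. Bertolini, M. A. Seveso and R. Venerucci, \emph{Reciprocity laws for balanced diagonal classes}, Ast\'erisque 434 (2022), 77--174.

\bibitem[CH]{CH} F. Castella and M.-L. Hsieh, \emph{On the nonvanishing of generalised Kato classes for elliptic curves of rank $2$}, Forum Math. Sigma 10 (2022).

\bibitem[CHT]{CHT} L. Clozel, M. Harris and R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008), 1--181.

\bibitem[CP]{CP} M. Camporino and A. Pacetti, \emph{Congruences between modular forms modulo prime powers}, arXiv:1312.4925.

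\bibitem[Di]{Di} F. Diamond, \emph{On deformation rings and Hecke rings}, Ann. of Math. 144 (1996), 137--166.

\bibitem[DLR]{DLR} H. Darmon, A. Lauder and V. Rotger, \emph{Stark points and $p$-adic iterated integrals attached to modular forms of weight one}, Forum Math. Pi 3 (2015).

\bibitem[DR]{DR} H. Darmon and V. Rotger, \emph{Diagonal cycles and Euler systems II: the Birch and Swinnerton-Dyer conjecture for Hasse--Weil--Artin $L$-functions}, J. Amer. Math. Soc. 30 (2017), 601--672.

\bibitem[FKP]{FKP} N. Fakhruddin, C. Khare and S. Patrikis, \emph{Relative deformation theory, relative Selmer groups, and lifting irreducible Galois representations}, Duke Math. J. 170 (2021), 3505--3599.

\bibitem[GGMR]{GGMR} F. Gatti, X. Guitart, M. Masdeu and V. Rotger, \emph{Special values of triple-product $p$-adic $L$-functions and non-crystalline diagonal classes}, arXiv:1912.07892.

\bibitem[GR]{GR} F. Gatti and V. Rotger, \emph{Kolyvagin classes versus non-cristalline diagonal classes}, arXiv:2103.11492.

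\bibitem[GV]{GV} E. Ghate and V. Vatsal, \emph{On the local behaviour of ordinary $\Lambda$-adic representations}, Ann. Inst. Fourier 54 (2004), 2143--2162.

\bibitem[HK]{HK} M. Harris and S. Kudla, \emph{On a conjecture of Jacquet}, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, 355--371.

\bibitem[KLR]{KLR} C. Khare, M. Larsen and R. Ramakrishna, \emph{Constructing semisimple $p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127 (2005), 709--734.

\bibitem[NP]{NP} S. Nikoloski and S. Patrikis, \emph{Lifting mod $p^n$ Galois representations}, arXiv:2610.23579.

\bibitem[PR]{PR} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012), 245--269.

\bibitem[Ra]{Ra} R. Ramakrishna, \emph{Deforming Galois representations and the conjectures of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

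\bibitem[Ri]{Ri} K. Ribet, \emph{On $l$-adic representations attached to modular forms II}, Glasgow Math. J. 27 (1985), 185--194.

\bibitem[Se]{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem[Va]{Va} V. Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. 98 (1999), 397--419.

\bibitem[Wi]{Wi} A. Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. 141 (1995), 443--551.

\end{thebibliography}

\end{document}
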